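\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Exp}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\rv}[1]{\boldsymbol{#1}}
\newcommand{\pp}{|_{\perp}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Arot}{A_{\mathrm{rot}}}
\newcommand{\dsq}{\mathbin{\text{\textcircled{\scriptsize s}}}}
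\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Strong Convergence of Permutation Conjugated Matrices,\\ with Applications to Rotating Walks and Derandomized Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that deterministic matrices conjugated by independent uniform permutations converge strongly, away from the constant vector, to a free product. We assume neither sparsity nor a spectral gap. The structural hypothesis is that polynomials in the matrices have a nearly constant diagonal outside $o(\sqrt N)$ coordinates, and the theorem becomes false with $O(\sqrt N)$. This settles the strong convergence problem left open by Alev and Rao. It also contains, with a new proof, the theorem of Bordenave and Collins on random permutations.

As a consequence, we determine the limiting expansion of the randomly rotated walk over every deterministic regular graph with few short cycles. The optimal value is attained precisely when the base graph satisfies $\lambda\le(\sqrt k+1/\sqrt k)\sqrt{d-1}$, where $d$ is the degree and $k$ is the number of steps. Alev and Rao obtained this value for random base graphs.

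We also extend their theorem on derandomized squares to arbitrary auxiliary graphs, and to base graphs assembled from deterministic pieces that need not be expanders.
\end{abstract}

\section{Introduction}

\paragraph{Random Operations on Deterministic Graphs.}
Let $G$ be a $d$-regular graph on $N$ vertices with adjacency matrix $A$. We write $\lambda(G)=\lambda(A)$ for the norm of $A$ on the orthogonal complement of the constants. Ramanujan graphs \cite{LPS} attain the asymptotically optimal value $2\sqrt{d-1}$, but their $k$-th powers miss the corresponding optimum by a factor exponential in $k$. Cohen and Maor \cite{CM} proposed to permute the vertices between steps. For permutation matrices $\rv\Pi=(\Pi_1,\ldots,\Pi_{k-1})$, their \emph{rotating walk} is
\[
\Arot(\rv\Pi)=(A\Pi_1A\cdots\Pi_{k-1}A)(A\Pi_1A\cdots\Pi_{k-1}A)^*.
\]
For a Ramanujan graph of high girth, they showed that some $\rv\Pi$ satisfies $\lambda(\Arot(\rv\Pi))\le (k+1)^{k+1}k^{-k}d^k+o(1)$. They have a similar bound for weaker expanders once $k$ is large. Cohen, Cohen, Maor and Peled \cite{CCMP} showed that no $\rv\Pi$ improves on
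\[
\Theta_{d,k}:=\frac{(k+1)^{k+1}}{k^k}\,(d-1)\,d^{k-1}
\]
by more than $o(1)$. The argument of \cite{CM} gives existence only, although its authors suspected that their bound is typical.

A second operation is the \emph{derandomized square} $G\dsq H$ of Rozenman and Vadhan \cite{RV}, which places a copy of a graph $H$ on $[d]$ on the neighborhood of each vertex of $G$. When $G$ is a union of perfect matchings $M_1,\ldots,M_d$, its adjacency matrix is
\begin{equation}\label{eq:QH}
Q_H(\rv M)=\sum_{a,b\in[d]}(A_H)_{ab}\,M_aM_b .
\end{equation}
For vertex-transitive $H$, it is proved in \cite{CCMP} that $\lambda(G\dsq H)\ge\Lambda_H-o(1)$ for an explicit constant $\Lambda_H$, and conjectured that independent uniform matchings attain this bound.

Alev and Rao \cite{AR} recently proved this conjecture. They also showed that $\lambda(\Arot(\rv\Pi))\le\Theta_{d,k}+o(1)$ with high probability when both $G$ and $\rv\Pi$ are random. Both results require $G$ to consist of independent uniform permutations or matchings. To approach deterministic graphs, they considered the \emph{permutation conjugated} matrices $B_i=U_iA_iU_i^*$, where the $A_i$ are fixed and the $U_i$ are independent uniform permutation matrices. They proved weak convergence for bounded degrees and growing girth. This yields lower bounds on norms. Upper bounds require strong convergence, which they left open.

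\paragraph{Strong Convergence in the Presence of Deterministic Matrices.}
Random matrices converge \emph{strongly} to a family of operators if the norm of every non-commutative polynomial converges. Haagerup and Thorbj{\o}rnsen \cite{HT} established this for independent GUE matrices. Collins and Male \cite{CoM} showed that strongly convergent deterministic families become strongly free after conjugation by independent Haar unitaries. The outliers of that model were described in \cite{BBCF}.

For independent uniform permutations and matchings, strong convergence is due to Bordenave and Collins \cite{BC}, extending Friedman's theorem \cite{Fri}. Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} gave a quantitative proof, which uses that expected traces are rational functions of $N$. Arbitrary deterministic matrices have no such dependence on $N$. We replace it by a direct comparison between the model and a doubled version of it.

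\paragraph{Our Results.}
Base graphs may have loops and multiple edges, which count as cycles. A sequence of graphs of bounded degree has \emph{few short cycles} if, for each fixed $\ell$, only $o(\sqrt N)$ vertices lie on cycles of length at most $\ell$. Graphs of growing girth and typical random regular graphs are examples.

\begin{theorem}[Simplified Version of Theorem~\ref{thm:dsq}]\label{thm:dsq_show}
Let $d\ge3$ and let $M_1,\ldots,M_d$ be deterministic perfect matchings of $[N]$. Split them into blocks, each of which forms a graph with few short cycles. Obtain $G$ by relabeling the vertices of each block with an independent uniform permutation. Suppose that $H$ is vertex-transitive and the blocks have size at most $1+(d-1)^{1/3}$, or that $H$ is arbitrary and the blocks have size at most $2$. Then
\[
\lambda(G\dsq H)\longrightarrow\Lambda_H\qquad\text{in probability}.
\]
Here $\Lambda_H$ is the value of the semidefinite program \eqref{eq:sdp}, which is the constant of \cite{CCMP} when $H$ is vertex-transitive.
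\end{theorem}

The theorem of \cite{AR} is the case of blocks of size one and vertex-transitive $H$. Our blocks may even be disconnected. Blocks that themselves converge strongly may have any size, so one random permutation can be enough. We also obtain the same limit for uniformly random regular graphs (Corollary~\ref{cor:config}).

For rotating walks, the base graph needs no randomness at all.

\begin{theorem}[Restatement of Theorem~\ref{thm:rot}]\label{thm:rot_show}
Fix $d\ge3$ and $k\ge2$. Let $G_N$ be deterministic $d$-regular graphs with few short cycles and $\lambda(G_N)\to\lambda=\theta+(d-1)/\theta$, where $\theta\ge\sqrt{d-1}$. For independent uniform $\Pi_1,\ldots,\Pi_{k-1}$, in probability,
\begin{equation}\label{eq:rotlimit}
\lambda(\Arot(\rv\Pi))\longrightarrow
\begin{cases}
\Theta_{d,k}&\text{if }\lambda\le(\sqrt k+1/\sqrt k)\sqrt{d-1},\\[2pt]
\lambda^2\,(d\lambda/\theta)^{k-1}&\text{otherwise}.
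\end{cases}
\end{equation}
\end{theorem}

In the second case the limit exceeds $\Theta_{d,k}$, so the threshold is exact. For $k\ge d-1$ the first case always applies, even if $G_N$ is disconnected. Theorem~\ref{thm:rot_dense} gives the limit for vertex-transitive graphs of unbounded degree.

Both results follow from an analogue of the Collins--Male theorem for permutations.

\begin{theorem}[Informal Restatement of Theorem~\ref{thm:main}]\label{thm:main_show}
Let $\rv A_1,\ldots,\rv A_r$ be tuples of deterministic matrices that preserve the constants and their orthogonal complement, and converge strongly on the latter. Suppose that every polynomial in a single tuple has an asymptotically constant diagonal outside $o(\sqrt N)$ coordinates. Then the tuples $U_i\rv A_iU_i^*$ converge strongly, on the complement of the constants, to the free product of the individual limits.
\end{theorem}

The hypothesis on the diagonal cannot be dropped. In fact, Theorems~\ref{thm:rot_show} and~\ref{thm:main_show} both fail if $o(\sqrt N)$ is replaced by $O(\sqrt N)$; see Propositions~\ref{prop:sharp_rot} and~\ref{prop:sharp}. Our results are asymptotic, and no rate of convergence is possible in this generality. In particular, we do not recover the $O(1/N)$ tail bound that \cite{AR} proves for rotating walks in the permutation model.

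\paragraph{Other Related Work.}
Weak limits of general permutation invariant matrices are described in \cite{Male,ACDGM}. Bordenave, Qiu and Zhang \cite{BQZ} bound the second eigenvalue of the product of a uniform permutation and a sparse bistochastic matrix, and Timhadjelt \cite{Tim} treats their convex combinations. These results concern the spectral radius of particular non-normal matrices. Barbieri and Jezernik \cite{BJ} prove strong convergence for random actions of free products of finite groups. Dogon and Maor \cite{DM} apply strong convergence to zig-zag products of random graphs. The earlier ideas used in our proof are credited in Section~\ref{sec:main}.

\section{Preliminaries}

\subsection{Notation}
Limits are taken as $N\to\infty$ through any infinite set of integers. Let $J=\one\one^*/N$. A matrix $A$ is \emph{balanced} if it commutes with $J$, and then $A\pp:=(I-J)A$. We write $M_D$ for the $D\times D$ matrices, and $Z(x,y)\in M_D$ for the blocks of $Z\in M_D\otimes M_N$. Identity tensor factors are usually omitted, and $\Tr$ is the unnormalized trace.

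Elements of $[r]$ are called \emph{colors}, and $U_1,\ldots,U_r$ are independent uniform permutation matrices. If $Z$ has color $c$, then $\tilde Z:=U_cZU_c^*$. A sequence of colors is \emph{alternating} if consecutive terms differ. We write $\cC_\ell$ for the alternating sequences $(c_1,\ldots,c_\ell)$ with $c_\ell\ne c_1$. We often use that, for a positive invertible operator $T$,
\begin{equation}\label{eq:rankone}
T\succeq VV^*\quad\Longleftrightarrow\quad V^*T^{-1}V\preceq I.
\end{equation}

\subsection{Free Products}
We recall Voiculescu's construction \cite{VDN}. For $i\in[r]$, let $\rv a_i$ be a tuple of bounded operators on a Hilbert space $\cH_i$, generating the unital $C^*$-algebra $\cA_i$. Let $\xi_i\in\cH_i$ be a unit vector and put $\cH_i^\circ=\xi_i^\perp$. We do not require $\xi_i$ to be cyclic; this is how the limit records outlying eigenvalues. Set
\[
\cF=\CC\xi\oplus\bigoplus_{n\ge1}\ \bigoplus_{c\text{ alternating}}\cH^\circ_{c_1}\otimes\cdots\otimes\cH^\circ_{c_n}.
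\]
Let $\cF(i)$ be spanned by $\xi$ and the tensors that do not begin with color $i$. Then $\cF\cong\cH_i\otimes\cF(i)$, and $\cA_i$ acts on the first factor. The resulting family $\rv a=(\rv a_1,\ldots,\rv a_r)$ on $\cF$ is the \emph{free product}.

We identify $\cH_i$ with $\CC\xi\oplus\cH_i^\circ\subset\cF$. We write $E_i$ for compression to $\cH_i$ and $\tau=\langle\xi,\cdot\,\xi\rangle$. Both are applied entrywise to matrices of operators. A \emph{reduced word} is a product $z_1\cdots z_n$ with $z_j\in\cA_{c_j}$, $\tau(z_j)=0$ and $c$ alternating. By repeated centering, every $*$-polynomial is a combination of $1$ and reduced words whose letters are $*$-polynomials.

\begin{fact}\label{fac:fock}
\emph{(i)} A reduced word sends $\xi$ to $z_1\xi\otimes\cdots\otimes z_n\xi$. If it has a letter of a color other than $i$, then $E_i$ annihilates it.

\emph{(ii)} Let $\cK_i=\cH_i\ominus\overline{\cA_i\xi_i}$. Then $\cF$ is a direct sum of the invariant subspace generated by $\xi$ and of copies of the invariant subspaces generated by $\cK_1,\ldots,\cK_r$.
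\end{fact}
\begin{proof}
The first claim follows from the definition. Outer letters of color $i$ preserve $\cH_i$, and the rest of the word maps $\cH_i$ to tensors beginning with another color. This proves (i). For (ii), split each $\cH_i^\circ$ into $\cK_i$ and its complement. The operators never remove the leftmost factor that lies in some $\cK_i$, and they never change the factors to its right.
\end{proof}

\subsection{Subordination}
The following is a form of operator-valued subordination; compare \cite{Bia,Leh}. We include the proof because $\tau$ need not be faithful.

\begin{lemma}\label{lem:sub}
Let $h_i\in M_D\otimes\cA_i$ be self-adjoint, and suppose that $h=\sum_ih_i$ has norm at most $1$. There are analytic $M_D$-valued functions $K,\omega_1,\ldots,\omega_r$ on $\{|w|<1\}$, equal to $I$ at $0$ and self-adjoint for real $w$, such that $t_i:=\omega_i-wh_i$ satisfies
\[
E_i\big((1-wh)^{-1}\big)=t_i^{-1},\qquad \tau(t_i^{-1})=K^{-1},\qquad \sum_i\omega_i=I+(r-1)K .
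\]
Moreover, $\re t_i\succeq1-|w|$ and $\re K\succeq1-|w|$.
\end{lemma}
\begin{proof}
The bound $\re(1-wh)\succeq1-|w|$ passes to compressions and to Schur complements, so all of these are invertible. Let $\cF_j$ be spanned by the tensors that \emph{end} with color $j$. Let $h^{(j)}$ be the compression of $h$ to $\cF_j$, and let $\beta_j$ be its block from $\CC\xi$ to $\cF_j$. There are no blocks between distinct $\cF_j$. Hence the Schur complement of $1-wh$ on $\CC\xi$ is
\[
K=I-\sum_j\sigma_j,\qquad\text{where}\quad \sigma_j=w\tau(h_j)+w^2\beta_j^*(1-wh^{(j)})^{-1}\beta_j .
\]
The orthogonal complement of $\cH_i$ is $\bigoplus_{j\ne i}\cF_j\otimes\cH_i$. The corresponding blocks of $h$ are $h^{(j)}\otimes1$ and $\beta_j\otimes1$, while $E_i(h)=h_i+\sum_{j\ne i}\tau(h_j)$. So the Schur complement on $\cH_i$ is $\omega_i-wh_i$ with $\omega_i=I-\sum_{j\ne i}\sigma_j$. The claims follow, since the inverse of a Schur complement is the compression of the inverse.
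\end{proof}

\subsection{Even Convergence}
\begin{defn}\label{def:even}
Tuples $\rv A^N$ of deterministic balanced $N\times N$ matrices \emph{converge evenly} to $(\rv a,\xi)$ if, for every $*$-polynomial $p$ and every $\delta>0$,
\begin{enumerate}
\item[(E1)] $\|p(\rv A^N)\pp\|\to\|p(\rv a)\|$, and
\item[(E2)] $\#\{x:|p(\rv A^N)\pp(x,x)-\tau(p(\rv a))|>\delta\}=o(\sqrt N)$, where $\tau=\langle\xi,\cdot\,\xi\rangle$.
\end{enumerate}
They converge \emph{without defects} if, in addition, each set in (E2) is empty for large $N$.
\end{defn}

\begin{remark}\label{rem:subseq}
If the $\rv A^N\pp$ are bounded and (E2) holds for some functional $\tau$, then a subsequence converges evenly. Indeed, along a subsequence all the norms converge. Their limits define a $C^*$-algebra on which $\tau$ is a state. Take the direct sum of its GNS representation and a faithful representation.
\end{remark}

Let $\mathfrak M$ be the $C^*$-algebra of bounded sequences of operators on $\one^\perp$, modulo sequences tending to zero. By (E1), $\rv a\mapsto(\rv A^N\pp)$ extends to an injective $*$-homomorphism into $\mathfrak M$. This map and its matrix amplifications preserve norms and spectra. A bounded sequence of balanced block matrices $Z^N$ \emph{models} $z\in M_D\otimes C^*(1,\rv a)$ if $(Z^N\pp)$ is the image of $z$. When there are no defects, approximating $z$ by polynomials gives
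\begin{equation}\label{eq:diag}
\max_x\|Z^N(x,x)-\tau(z)\|\to0 .
\end{equation}

\subsection{Three Standard Estimates}
\begin{theorem}[Mingo and Speicher \cite{MS}]\label{thm:ms}
Let $T$ be a connected directed multigraph with an $N\times N$ matrix $Z_e$ on each edge. Contracting its two-edge-connected components gives a tree. Let $L$ be the number of leaves of this tree, with $L=2$ if it is a single vertex. Then
\[
\Big|\sum_{\phi:V(T)\to[N]}\ \prod_{e=(u,v)}Z_e(\phi(u),\phi(v))\Big|\le N^{L/2}\prod_e\|Z_e\| .
\]
\end{theorem}

\begin{fact}\label{fac:var}
Let $F$ be a function of $n$ independent uniform permutations of $[N]$. If multiplying one of them by a transposition changes $F$ by at most $L$, then $\Exp|F-\Exp F|^2\le nNL^2$.
\end{fact}
This holds because the martingale that exposes the $nN$ values one at a time has increments bounded by $L$.

\begin{fact}[{see \cite[Section 4]{CGTV}}]\label{fac:support}
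A compactly supported distribution $\nu$ on $\RR$ with $\limsup_q|\nu(t^q)|^{1/q}\le1$ is supported in $[-1,1]$.
\end{fact}

\section{Rotating Walks on Deterministic Graphs}

\subsection{Overview}
In this section and the next we apply Theorem~\ref{thm:main}, whose proof is independent of both. It says that random conjugates of evenly convergent tuples converge strongly to the free product.

\begin{theorem}\label{thm:rot}
Fix $d\ge3$ and $k\ge2$. If $G_N$ are $d$-regular graphs with few short cycles and $\lambda(G_N)\to\lambda$, then \eqref{eq:rotlimit} holds in probability.
\end{theorem}

For a compactly supported probability measure $\mu$ on $\RR$, put
\[
\psi(u)=\int\frac{ut^2}{1-ut^2}\,d\mu(t),\qquad\gamma(u)=\frac{\psi(u)}{1+\psi(u)}.
\]

\begin{theorem}\label{thm:rot_dense}
Fix $k\ge2$. Let $G_N$ be vertex-transitive graphs of arbitrary degrees with $\lambda(G_N)>0$. If the empirical eigenvalue distribution of $A/\lambda(G_N)$ converges weakly to $\mu$, then in probability
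\[
\frac{\lambda(\Arot(\rv\Pi))}{\lambda(G_N)^{2k}}\longrightarrow\inf_{0<u<1}\frac{\gamma(u)^{k-1}}{u^k}.
\]
\end{theorem}

\paragraph{Proof Idea.}
As in \cite{AR}, we take $\Pi_j=U_j^*U_{j+1}$ and $B_j=U_jAU_j^*$. The $\Pi_j$ are independent and uniform, and
\begin{equation}\label{eq:redux}
\lambda(\Arot(\rv\Pi))=\|(B_1\cdots B_k)\pp\|^2 .
\end{equation}
We therefore need the norm of a product of $k$ free operators. The $S$-transform, used in \cite{AR}, locates the edge of the bulk but does not see outliers. We add an operator inequality and a subordination argument. Together they show that the only effect of outliers is to restrict the range of $u$.

\subsection{The Norm of the Limiting Operator}
\begin{lemma}\label{lem:rotnorm}
Let $a\ne0$ be self-adjoint with spectral measure $\mu$ at $\xi$. Let $(a_1,\ldots,a_k)$ be the free product of $k\ge2$ copies of $(a,\xi)$, and let $y=a_1\cdots a_k$. Then
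\[
\|y\|^2=\inf_{0<u<\|a\|^{-2}}\frac{\gamma(u)^{k-1}}{u^k}.
\]
\end{lemma}
\begin{proof}
If $a\xi=0$, then $a_1a_2=0$ and both sides vanish. So assume $a\xi\neq0$.

\emph{Upper bound.} Fix $u$ and write $\gamma=\gamma(u)$. Let $P_i$ project onto the tensors that begin with color $i$, and put $\beta_j=\gamma+(1-\gamma)(P_1+\cdots+P_j)$. We claim that
\begin{equation}\label{eq:step}
u\,a_j\beta_{j-1}a_j\preceq\gamma\,\beta_j .
\end{equation}
Write $\cF=\cH_j\otimes\cF(j)$, split $\cF(j)$ by first color, and let $e=\xi_j\xi_j^*$. Where that color is less than $j$, we have $\beta_{j-1}=\gamma+(1-\gamma)e$ and $\beta_j=1$. Elsewhere, $\beta_{j-1}=\gamma$ and $\beta_j=1-(1-\gamma)e$. So \eqref{eq:step} amounts to
\[
u(1-\gamma)\,aea\preceq\gamma(1-ua^2)\qquad\text{and}\qquad(1-\gamma)e\preceq1-ua^2 .
\]
By \eqref{eq:rankone}, these say that $(1-\gamma)\psi\le\gamma$ and $(1-\gamma)(1+\psi)\le1$. Both hold with equality. Since $\beta_0=\gamma$ and $\beta_k\preceq1$, iterating \eqref{eq:step} gives $\gamma\,y^*y\preceq(\gamma/u)^k$.

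\emph{Lower bound.} Write $y^*y=a_kba_k$, where $b$ involves only colors less than $k$. For small $s$ and $u$, put
\[
g=(1-ua_k^2)^{-1},\quad m=\tau(a_kga_k),\quad z=a_kga_k-m,\quad v=(sb-u)\big(1-m(sb-u)\big)^{-1}.
\]
The resolvent expansion gives $(1-sy^*y)^{-1}=g+\sum_{n\ge0}ga_k\,v(zv)^n\,a_kg$. By the implicit function theorem, there is an analytic $u=u(s)$ with $u(0)=0$ and $\tau(v)=0$. Fact~\ref{fac:fock}(i) then gives
\begin{equation}\label{eq:multsub}
E_k\big((1-sy^*y)^{-1}\big)=(1-u(s)a^2)^{-1}.
\end{equation}
In particular, $\sum_{n\ge1}\tau((y^*y)^n)s^n=\psi(u(s))$. At the point $\psi(u(s))$, the $S$-transforms of $y^*y$ and of $a^2$ are therefore $s/\gamma$ and $u/\gamma$. By traciality and multiplicativity \cite[Lecture 18]{NS}, the first is the $k$-th power of the second. Thus
\begin{equation}\label{eq:su}
s\,\gamma(u(s))^{k-1}=u(s)^k .
\end{equation}
On $0\le s<\|y\|^{-2}$, the left side of \eqref{eq:multsub} is real-analytic and at least $1$. Its inverse lies on the line $\{1-ua^2:u\in\RR\}$ for small $s$, hence on the whole interval. This inverse is positive and invertible, and it differs from $1$ for $s>0$ because $\tau(y^*y)>0$. So $u(s)$ continues analytically with $0<u(s)<\|a\|^{-2}$, and \eqref{eq:su} persists. The infimum is therefore at most $1/s$. Let $s\uparrow\|y\|^{-2}$.
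\end{proof}

\subsection{The Threshold}
\begin{proof}[Proof of Theorems~\ref{thm:rot} and~\ref{thm:rot_dense}]
It suffices to prove convergence along a further subsequence of any subsequence. For a vertex-transitive graph, each $p(A)\pp$ has constant diagonal. By Remark~\ref{rem:subseq}, we may assume that $A/\lambda(G_N)$ converges evenly to an operator of norm $1$ with spectral measure $\mu$. Theorem~\ref{thm:rot_dense} follows from \eqref{eq:redux}, Theorem~\ref{thm:main} and Lemma~\ref{lem:rotnorm}.

In Theorem~\ref{thm:rot}, all but $o(\sqrt N)$ balls of any fixed radius are trees. So (E2) holds with the Kesten--McKay measure $\mu$. The same argument applies, now with $\|a\|=\lambda$. The Cauchy transform of $\mu$ at $\vartheta+(d-1)/\vartheta$ is $\vartheta/(\vartheta^2-1)$ for $\vartheta>\sqrt{d-1}$. With $s=\vartheta^2$ and $u=s/(s+d-1)^2$, this gives $\gamma(u)=d/(s+d-1)$. The limit is thus
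\[
\inf_{s>\theta^2}\ d^{k-1}\,\frac{(s+d-1)^{k+1}}{s^k}.
\]
This function of $s$ decreases up to $s=k(d-1)$, where it equals $\Theta_{d,k}$, and increases afterwards. At $s=\theta^2$ it equals $\lambda^2(d\lambda/\theta)^{k-1}$. Finally, $\theta^2\le k(d-1)$ is equivalent to $\lambda\le(\sqrt k+1/\sqrt k)\sqrt{d-1}$.
\end{proof}

\begin{proposition}\label{prop:sharp_rot}
For every $d\ge3$, Theorem~\ref{thm:rot} fails if $O(\sqrt N)$ vertices may lie on short cycles.
\end{proposition}
\begin{proof}
Take $k=2$. To a graph of growing girth, add $n\sim\sqrt N$ isolated vertices with $A(x,x)=d$. Then $\lambda=d$, and \eqref{eq:rotlimit} predicts $d^4/(d-1)$. With probability tending to $1-1/e$, the permutation $\Pi_1$ sends an added vertex to an added vertex $x$. In that case $e_x$ and $\one$ are both eigenvectors of $\Arot$ with eigenvalue $d^4$, so $\lambda(\Arot)=d^4$.
\end{proof}

With $n=o(\sqrt N)$, the same event has probability about $n^2/N$. Hence the convergence in Theorem~\ref{thm:rot} can be arbitrarily slow.

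\section{Derandomized Squaring with Deterministic Pieces}
Let $d\ge3$, and let $H$ be any simple graph on $[d]$ with at least one edge. Define
\begin{equation}\label{eq:sdp}
\Lambda_H=\min\big\{\Tr\Omega-(d-1)\kappa:\ \Omega\text{ diagonal},\ \kappa\ge0,\ \Omega-A_H\succeq\kappa\,e_ae_a^*\text{ for all }a\big\}.
\end{equation}
This formula is in the spirit of Lehner's \cite{Leh}. The minimum exists because the objective is at least $\Omega_{aa}\ge\kappa$ for every $a$. Call $I\subset[d]$ \emph{admissible} if some optimal pair satisfies
\[
g^*(\Omega-A_H)g\ge(|I|-1)\kappa\qquad\text{for all $g\in\CC^d$ that equal $1$ on $I$.}
\]
Sets of size at most $2$ are admissible by the constraints. Let $\Gamma=\mathbb Z_2^{*d}$, and let $\Gamma_I$ be the subgroup generated by the involutions indexed by $I$.

\begin{theorem}\label{thm:dsq}
Let $[d]=I_1\sqcup\cdots\sqcup I_r$ with $r\ge2$. For each $i$, let $(M_a)_{a\in I_i}$ be deterministic perfect matchings of $[N]$ whose union has few short cycles. Suppose, for each $i$, that $I_i$ is admissible or that $(M_a\pp)_{a\in I_i}$ converges strongly to the regular representation of $\Gamma_{I_i}$. Let $G$ consist of the matchings $U_iM_aU_i^*$ for $i\in[r]$ and $a\in I_i$. Then $\lambda(G\dsq H)\to\Lambda_H$ in probability.
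\end{theorem}

\begin{corollary}\label{cor:config}
Let $H$ be vertex-transitive. Let $G$ be a uniformly random simple $d$-regular graph, and place $H$ on each neighborhood by an independent uniform bijection. Then $\lambda(G\dsq H)\to\Lambda_H$ in probability.
\end{corollary}

We first find admissible sets, and then bound the limiting operator.

\subsection{Admissible Sets}
\begin{lemma}\label{lem:adm}
Let $H$ be vertex-transitive of degree $k$, with characteristic polynomial $\chi$. Then $\Lambda_H=\min_{x>k}d\big(x-(d-1)\chi(x)/\chi'(x)\big)$, and every $I$ with $(|I|-1)^3\le d-1$ is admissible.
\end{lemma}
\begin{proof}
Averaging over automorphisms, we may take $\Omega$ to be a scalar $x\ge k$. Put $T=x-A_H$. For $x>k$, the matrix $T^{-1}$ has constant diagonal. By \eqref{eq:rankone}, the largest feasible $\kappa$ is $\kappa(x)=d\chi(x)/\chi'(x)$, and it is $0$ at $x=k$. The matrix $R=\kappa T^{-1}$ has unit diagonal, and $\kappa'(x)=\sum_bR_{ab}^2$ for every $a$.

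As $x\downarrow k$, the derivative $\kappa'$ tends to the size of a component of $H$, which exceeds $d/(d-1)$. So $dx-(d-1)\kappa(x)$ is minimized at some $x>k$. At that point $\sum_{b\ne a}R_{ab}^2=1/(d-1)$. If $m=|I|\ge2$ and $(m-1)^3\le d-1$, then
\[
\one_I^*R\one_I\le m+m\sqrt{\frac{m-1}{d-1}}\le\frac{m^2}{m-1}.
\]
If $g=1$ on $I$, Cauchy--Schwarz gives $m^2\le(\one_I^*T^{-1}\one_I)(g^*Tg)$. Hence $g^*Tg\ge(m-1)\kappa$.
\end{proof}

\subsection{Spectral Bounds on Trees with Loops at the Root}
Let $Q_H$ denote the polynomial \eqref{eq:QH} in the generators of $\Gamma$.

\begin{lemma}\label{lem:dsqnorm}
The norm of $Q_H$ on $\ell_2(\Gamma)$ is $\Lambda_H$. If $I$ is admissible, its norm on $\ell_2(\Gamma/\Gamma_I)$ is at most $\Lambda_H$.
\end{lemma}
For vertex-transitive $H$, the first norm is identified with the constant of \cite{CCMP} in \cite{AR}. Our notation is therefore consistent with theirs.
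\begin{proof}
Let $(\Omega,\kappa)$ witness the admissibility of $I$, and put $T=\Omega-A_H$. For $f\in\ell_2(\Gamma/\Gamma_I)$, let $g_v=(f(av))_{a\in[d]}$. Then
\[
\Tr\Omega\cdot\|f\|^2-\langle f,Q_Hf\rangle=\sum_vg_v^*Tg_v .
\]
The Schreier graph is a tree with loops labeled by $I$ at its root $o$. The term of $v\ne o$ is at least $\kappa|f(v')|^2$, where $v'$ is the parent of $v$. The term of $o$ is at least $(|I|-1)\kappa|f(o)|^2$. The root has $d-|I|$ children and all other vertices have $d-1$. So the sum is at least $(d-1)\kappa\|f\|^2$, that is, $Q_H\preceq\Lambda_H$. Since $Q_H$ has non-negative entries, its norm is at most $\Lambda_H$. The case $I=\emptyset$ is $\ell_2(\Gamma)$.

Conversely, let $s$ exceed the norm on $\ell_2(\Gamma)$. The graph of $Q_H$ consists of copies of $H$ glued in a tree-like way. Each vertex $v$ plays the role of $a\in[d]$ in exactly one copy. Let $\sigma_a$ be the amount subtracted from the $(v,v)$ entry of $s-Q_H$ when the branch attached to $v$ through that copy is eliminated by a Schur complement. By translation invariance, it does not depend on $v$.

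The diagonal of $(s-Q_H)^{-1}$ is then $1/\kappa$, where $\kappa=s-\sum_a\sigma_a>0$. Its compression to one copy of $H$ is $(\Omega-A_H)^{-1}$, where $\Omega_{aa}=\kappa+\sigma_a$. By \eqref{eq:rankone}, the pair $(\Omega,\kappa)$ is feasible. Its objective value is $s$, so $\Lambda_H\le s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dsq}]
Each non-trivial element of $\Gamma_{I_i}$ has $o(\sqrt N)$ fixed points. By Remark~\ref{rem:subseq}, we may assume that the $i$-th block converges evenly to a unitary representation on $\ell_2(\Gamma_{I_i})\oplus\cK_i$ with $\xi_i=\delta_e$. For a strongly convergent block we take $\cK_i=0$. By Theorem~\ref{thm:main}, $\lambda(G\dsq H)$ converges to the norm of $Q_H$ on $\cF$.

We use Fact~\ref{fac:fock}(ii). The vector $\xi$ generates $\ell_2(\Gamma)$. The space $\cK_i$ generates the orthogonal sum of its translates, indexed by $\Gamma/\Gamma_{I_i}$. Replacing a vector by the norms of its components shows that the norm of $Q_H$ on this sum is at most its norm on $\ell_2(\Gamma/\Gamma_{I_i})$. Lemma~\ref{lem:dsqnorm} finishes the proof.
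\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:config}]
The configuration model is simple with probability bounded away from zero, so it suffices to treat that model. Let $R$ be a uniform matching of the $Nd$ half-edges. Put $Y=I_N\otimes A_H$ and $P=I_N\otimes\one\one^*/d$. Then $\lambda(G\dsq H)=d\,\|(PRYRP)\pp\|$.

By transitivity, $(Y,P)$ converges evenly to $(A_H,\one\one^*/d)$ on $(\CC^d,e_1)$. A fixed matching converges evenly to the swap on $(\CC^2,e_1)$. The free product acts on the half-edges of the $d$-regular tree, and $d\cdot PRYRP$ becomes its derandomized square for some labeling. By transitivity, that graph does not depend on the labeling up to isomorphism. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:dsqnorm}.
\end{proof}

\section{Permutation Conjugated Matrices}\label{sec:main}
\begin{theorem}\label{thm:main}
Fix $r\ge2$. Suppose that $\rv A_i^N$ converges evenly to $(\rv a_i,\xi_i)$ for each $i\in[r]$, and let $\rv a$ be the free product. Put $\rv B_i=U_i\rv A_i^NU_i^*$ and $\rv B=(\rv B_1,\ldots,\rv B_r)$. Then for every $*$-polynomial $P$,
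\[
\|P(\rv B)\pp\|\longrightarrow\|P(\rv a)\|\qquad\text{in probability}.
\]
\end{theorem}

For the model of \cite{AR} this reads as follows.

\begin{corollary}
Let $G_i$ be $d_i$-regular graphs with few short cycles, where the $d_i\ge2$ are fixed. Their permutation conjugated adjacency matrices converge strongly on $\one^\perp$ to free copies of the $d_i$-regular trees if and only if $\lambda(G_i)\le2\sqrt{d_i-1}+o(1)$ for every $i$.
\end{corollary}
\begin{proof}
Necessity is clear. Conversely, (E2) holds with the Kesten--McKay measure. Together with the eigenvalue bound, this shows that the non-trivial spectrum converges to $[-2\sqrt{d_i-1},2\sqrt{d_i-1}]$, which is (E1).
\end{proof}

Theorem~\ref{thm:main} also contains the strong convergence theorem of \cite{BC}. A uniform matching is a random conjugate of a fixed one. Given its cycle type, a uniform permutation is a random conjugate of a fixed one, and the expected number of its points on cycles of length at most $\ell$ is at most $\ell$.

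\begin{proposition}\label{prop:sharp}
Theorem~\ref{thm:main} fails with $O(\sqrt N)$ in (E2), even for simple regular graphs that converge strongly to the regular tree.
\end{proposition}
\begin{proof}
Let $A_1=A_2$ consist of $\lceil\sqrt N\rceil$ triangles and one long cycle, and let $p(t)=t^3-3t$. The limit is the adjacency operator of $\mathbb Z$, and $\|p(a_1)+p(a_2)\|=2\sqrt3$. On a triangle, $p(A_i)=2I$. With probability bounded below, some vertex lies on a triangle of both $B_1$ and $B_2$. Then $\|(p(B_1)+p(B_2))\pp\|=4$.
\end{proof}

\paragraph{Proof Idea.}
By linearization \cite{Pis,HT}, the main task is to exclude outliers of a sum $X=\sum_i\tilde X_i$ of block matrices. We write $\Exp\Tr f(X)=\mu_N(f)+\nu_N(f)$, where $\mu_N$ comes from gluing infinitely many copies of the $X_i$ along a tree. We then show that $\nu_N$ is bounded as a distribution, and that both terms vanish asymptotically beyond the norm of the free limit. Locating the support of a first-order correction in this way goes back to Schultz \cite{Sch}, and it is central in \cite{CGTV}.

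The key step is the bound on $\nu_N$ in Section~\ref{sub:double}, which holds for arbitrary bounded matrices. We interpolate between one system of size $2N$ and two systems of size $N$. This is the scheme used for free energies by Guerra and Toninelli \cite{GT} and by Bayati, Gamarnik and Tetali \cite{BGT}. Here a symmetry between the two halves makes the total error $O(1)$. Sections~\ref{sub:words} and~\ref{sub:pencil} locate the supports, using a non-backtracking operator as in \cite{BC}. Section~\ref{sub:defects} handles the exceptional coordinates.

\subsection{The Doubling Inequality}\label{sub:double}
Let $X_1,\ldots,X_r\in M_D\otimes M_N$ be arbitrary self-adjoint matrices of norm at most $L$. Put
\[
X^{[m]}=\sum_iU_iX_i^{\oplus m}U_i^*,
\]
where the $U_i$ are now independent uniform permutation matrices of size $mN$. Write $X=X^{[1]}$. Norms of functions are taken on $[-rL-1,rL+1]$.

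\begin{proposition}\label{prop:double}
There are $C$ and $s$, depending only on $r,D,L$, such that every smooth $f$ satisfies
\[
\big|\Exp\Tr f(X^{[2]})-2\,\Exp\Tr f(X)\big|\le C\|f\|_{C^s}.
\]
\end{proposition}
\begin{proof}
Fix $\zeta=t+\ii\eta$ with $|t|\le rL+1$ and $0<|\eta|\le1$. Write $\alpha\lesssim\beta$ if $|\alpha|\le C|\eta|^{-C}\beta$ for some $C=C(r,D,L)$. Regard $F=\log|\det(\zeta-X^{[2]})|$ as a function of the permutations $\pi_1,\ldots,\pi_r$. We first prove that
\begin{equation}\label{eq:logdet}
\Exp F-2\,\Exp\log|\det(\zeta-X)|\lesssim1 .
\end{equation}

\emph{Step 1: a switching identity.} Let $V_+$ and $V_-$ be the two copies of $[N]$. Let $\Exp_{\rv k}$ denote expectation given that $|\pi_j(V_+)\cap V_-|=k_j$ for all $j$. Then $\Exp_{\rv 0}F=2\,\Exp\log|\det(\zeta-X)|$.

Fix $i$ with $k_i<N$. Put $s_a=\pm1$ if $a\in V_\pm\cap\pi_i(V_\pm)$, and $s_a=0$ otherwise. Each sign occurs $N-k_i$ times. Let $\nabla_{ab}F$ be the change in $F$ when $\pi_i$ is replaced by $(a\,b)\pi_i$. If $s_a=s_b\ne0$, this replacement is an involution preserving $k_i$ and all signs, so these terms have total expectation zero. If $s_a=1$ and $s_b=-1$, it increases $k_i$ by one, and each permutation with the new value arises in exactly $(k_i+1)^2$ ways. Therefore
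\begin{equation}\label{eq:switch}
\Exp_{\rv k+e_i}F-\Exp_{\rv k}F=-\frac1{2(N-k_i)^2}\,\Exp_{\rv k}\sum_{a,b}s_as_b\nabla_{ab}F .
\end{equation}

\emph{Step 2: the effect of one transposition.} Let $B$ be the $i$-th summand of $X^{[2]}$ and let $R=(\zeta-X^{[2]})^{-1}$. With $u=I_D\otimes(e_a-e_b)$, the transposition is $I-uu^*$. It changes $B$ by $W\Sigma W^*$, where
\[
W=\begin{pmatrix}u&Bu\end{pmatrix},\qquad\Sigma=\begin{pmatrix}u^*Bu&-I\\-I&0\end{pmatrix}.
\]
So $\nabla_{ab}F=\log|\det(I_{2D}-\Sigma W^*RW)|$. Let $y_{ab}\in\RR^{10D^2}$ list the real and imaginary parts of the $(a,b)$ blocks of the five matrices $B$, $R$, $RB$, $BR$, $BRB$. The determinant is a fixed polynomial $\mathcal P$ evaluated at $y_{aa}+y_{bb}-y_{ab}-y_{ba}$. This also holds when $a=b$.

At every such point $y$ we have $|y|\lesssim1$. We also have $1/|\mathcal P(y)|\lesssim1$, because the reciprocal is the determinant belonging to the reverse move. Multiplying $\log|\mathcal P|$ by smooth cutoffs in $y$ and in $|\mathcal P(y)|^2$ gives a deterministic $\Phi\in C_c^\infty(\RR^{10D^2})$ with
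\[
\nabla_{ab}F=\Phi(y_{aa}+y_{bb}-y_{ab}-y_{ba}).
\]
The radius of its support and its derivatives of order at most $10D^2+4$ are $\lesssim1$. Hence
\begin{equation}\label{eq:fourier}
\Phi(y)=\int e^{\ii\theta\cdot y}\,\hat\Phi(\theta)\,d\theta\qquad\text{with}\qquad\int(1+|\theta|)^2|\hat\Phi(\theta)|\,d\theta\lesssim1 .
\end{equation}

\emph{Step 3: cancellation.} Fix $\theta$ and put $v_a=s_ae^{\ii\theta\cdot y_{aa}}$. By Taylor's formula,
\begin{multline}\label{eq:taylor}
\sum_{a,b}s_as_b\,e^{\ii\theta\cdot(y_{aa}+y_{bb}-y_{ab}-y_{ba})}\\
=\Big(\sum_av_a\Big)^2-2\ii\sum_{a,b}v_av_b\,\theta\cdot y_{ab}+O\Big(|\theta|^2\sum_{a,b}|y_{ab}|^2\Big).
\end{multline}
Each coordinate of $y_{ab}$, viewed as a matrix in $(a,b)$, has operator norm $\lesssim1$. So the last two terms are $\lesssim N(1+|\theta|)^2$.

For the first term, conjugate all the $\pi_j$ by the involution that exchanges $V_+$ and $V_-$. This involution commutes with each $X_j^{\oplus2}$. The conjugation preserves the conditional law and changes the sign of $\sum_av_a$. Thus $\Exp_{\rv k}\sum_av_a=0$.

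Under $\Exp_{\rv k}$, each $\pi_j$ is uniform on a double coset of $S_N\times S_N$. It can be sampled by multiplying a fixed permutation on both sides by uniform elements of that group. This uses $4r$ independent uniform permutations of $[N]$ in total. A transposition in one of them changes one $\pi_j$ by a transposition. This changes at most two signs, and it changes each of the five matrices by a matrix of rank at most $6D$ and norm $\lesssim1$. The trace norm dominates the $\ell_1$ norm of the diagonal, so $\sum_av_a$ changes by $\lesssim1+|\theta|$. Fact~\ref{fac:var} gives $\Exp_{\rv k}|\sum_av_a|^2\lesssim N(1+|\theta|)^2$.

Combining \eqref{eq:switch}, \eqref{eq:fourier} and \eqref{eq:taylor}, we obtain $\Exp_{\rv k+e_i}F-\Exp_{\rv k}F\lesssim N/(N-k_i)^2$.

\emph{Step 4: summation.} Telescoping gives $\Exp_{\rv k}F-\Exp_{\rv0}F\lesssim\sum_iN/(N-k_i+1)$. For a uniform permutation, $k_i=k$ has probability $\binom Nk^2/\binom{2N}N$. By Vandermonde's identity,
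\[
\Exp\frac1{N-k_i+1}=\frac{2N+1}{(N+1)^2}\le\frac2N .
\]
This proves \eqref{eq:logdet}.

Finally, we may assume that $f$ is supported in $[-rL-1,rL+1]$. Let $\chi$ be a smooth function supported in $[-1,1]$ and equal to $1$ near $0$. Put
\[
f_n(t+\ii\eta)=\chi(\eta)\sum_{j=0}^n(-1)^jf^{(2j)}(t)\frac{\eta^{2j}}{(2j)!}.
\]
Its Laplacian satisfies $|\Delta f_n|\le C_n\|f\|_{C^{2n+2}}|\eta|^{2n}$. For real $x$ we have $f(x)=\frac1{2\pi}\int\Delta f_n(\zeta)\log|\zeta-x|\,d^2\zeta$. Integrating \eqref{eq:logdet} against $\Delta f_n$, with $n$ large enough, proves the proposition.
\end{proof}

The constants do not depend on $N$, so the proposition also applies to the matrices $X_i^{\oplus2^j}$. Summing a geometric series, we find that
\[
\mu_N(f):=\lim_{j\to\infty}2^{-j}\,\Exp\Tr f(X^{[2^j]})
\]
exists. It defines a finite positive measure, and
\begin{equation}\label{eq:nu}
\nu_N(f):=\Exp\Tr f(X)-\mu_N(f)\qquad\text{satisfies}\qquad|\nu_N(f)|\le C\|f\|_{C^s}.
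\end{equation}

For colored matrices $Z_1,\ldots,Z_\ell\in M_D\otimes M_N$, define $\nu_N[Z_1,\ldots,Z_\ell]$ in the same way, with $\Tr(\tilde Z_1\cdots\tilde Z_\ell)$ in place of $\Tr f(X)$. This multilinear form is well defined, and
\begin{equation}\label{eq:multi}
|\nu_N[Z_1,\ldots,Z_\ell]|\le C_{r,D,\ell}\prod_j\|Z_j\| .
\end{equation}
To see this, put $Y=\sum_je_je_{j+1}^*\otimes\tilde Z_j$, with indices modulo $\ell$. Then $\ell\Tr(\tilde Z_1\cdots\tilde Z_\ell)=\Tr Y^\ell$ is a Fourier coefficient of $\phi\mapsto\Tr(e^{\ii\phi}Y+e^{-\ii\phi}Y^*)^\ell$, and \eqref{eq:nu} applies for each $\phi$.

\subsection{Expectations of Alternating Words}\label{sub:words}
\begin{lemma}\label{lem:words}
Fix $D$ and $\ell$. Let $Z_1,\ldots,Z_\ell\in M_D\otimes M_N$ be deterministic contractions with zero diagonal blocks and with colors $c_1,\ldots,c_\ell$.
\begin{enumerate}
\item[(i)] If $c\in\cC_\ell$, then
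\[
\Exp\Tr(\tilde Z_1\cdots\tilde Z_\ell)=\sum_nN^{-n}\sum_{x,y\in[N]^n}\Tr\big(Z_1(x_1,y_1)\cdots Z_\ell(x_\ell,y_\ell)\big)+O(N^{-1/2}).
\]
Here $n$ runs over the divisors of $\ell$ that are periods of $c$, and $x,y$ are extended with period $n$.
\item[(ii)] Let $\ell\ge0$ and let $(c_0,\ldots,c_{\ell+1})$ be alternating. Let $Q,Q'\in M_N$ be deterministic orthogonal projections of colors $c_0,c_{\ell+1}$ and rank at most $n$, with $Q\one=Q'\one=0$. Then
\[
\Exp\|\tilde Q\tilde Z_1\cdots\tilde Z_\ell\tilde Q'\|_{\HS}^2=O\big(n^2/N+n/\sqrt N\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding in the entries of $M_D$, we may take $D=1$. A \emph{diagram} $T$ is a directed multigraph with a zero-diagonal contraction on each edge. Its vertices may carry \emph{marks}, which are vectors of norm at most $1$. Every vertex must have an edge or a mark. Let $\hom(T)$ be the sum, over maps $V(T)\to[N]$, of the product of the corresponding entries of all matrices and marks. Let $\inj(T)$ be the same sum over injective maps. Put $[T]=N^{-|V(T)|/2}\hom(T)$. This is multiplicative over components, and it vanishes if $T$ has a loop.

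Let $T$ be connected and loopless, with $v$ vertices. We claim the following.
\begin{enumerate}
\item[(a)] If there are no marks, then $|[T]|\le1$, and $|[T]|\le N^{-1/2}$ when $v\ge3$.
\item[(b)] If exactly $t\ge1$ vertices are marked, then $|[T]|\le N^{-t/2}$, unless $T$ is one vertex with one mark.
\end{enumerate}
Claim (a) follows from Theorem~\ref{thm:ms}, since $v\ge2$ and $L\le\max(2,v-1)$. For (b), replace each of the $t'$ marks $u$ by a pendant edge carrying $u\one^*/N$, which has norm at most $N^{-1/2}$. A two-edge-connected component with a marked vertex can be a leaf only if $t'=1$ and that component is all of $T$. In this case $|\hom(T)|\le N^{1/2}$, which suffices for $v\ge2$. In every other case $L\le t'+v-t$, and (b) follows.

Now expand the trace in (i) as a sum over labelings of a cycle. Group the labelings by the quotient $T$ that identifies vertices with equal labels. Let $T_i$ consist of the edges and marks of color $i$, with their vertices. With $(N)_v$ denoting the falling factorial, the expected contribution of $T$ is
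\[
(N)_{|V(T)|}\prod_i\frac{\inj(T_i)}{(N)_{|V(T_i)|}} .
\]
Every vertex meets at least two colors, so $\sum_i|V(T_i)|\ge2|V(T)|$. By M\"obius inversion, $\inj(T_i)$ is $\hom(T_i)$ plus a fixed combination of the values of $\hom$ on proper quotients. The contribution is thus a combination, with bounded coefficients, of terms
\begin{equation}\label{eq:terms}
N^{-e/2}\prod_i[T_i'],
\end{equation}
where $T_i'$ is a quotient of $T_i$ and $e\ge0$ is an integer. We have $e=0$ exactly when all $T_i'=T_i$ and every vertex meets exactly two colors. The coefficient is then $1+O(1/N)$.

By (a), all terms are $O(N^{-1/2})$ except those with $e=0$ in which each monochromatic component has two vertices and no loop. For such a term, the incidence graph of vertices and monochromatic components is connected and $2$-regular. It is therefore a cycle, with $n$ vertices and $n$ components for some $n$. The original walk does not backtrack in it, because colors alternate and there are no loops. So $n$ divides $\ell$, it is a period of $c$, and $T$ identifies positions modulo $n$. Conversely, each such $n$ gives one such quotient, whose term is the one displayed in (i).

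For (ii), write $Q=\sum uu^*$ and $Q'=\sum u'u'^*$ in orthonormal bases. For each pair $u,u'$, expand
\[
\Exp|\langle U_{c_0}u,\tilde Z_1\cdots\tilde Z_\ell U_{c_{\ell+1}}u'\rangle|^2
\]
in the same way. The diagram consists of two paths with four marks, and again every vertex meets at least two colors. A component that is one vertex with one mark vanishes, because the marks are orthogonal to $\one$. If the marks occupy at least two vertices of $\bigsqcup_iT_i'$, then \eqref{eq:terms} is $O(1/N)$ by (a) and (b). These terms contribute $O(n^2/N)$.

If all four marks occupy one vertex $x$, we sum over $u'$ first. This replaces two marks by the factor $Q'(x,x)\in[0,1]$, which we absorb into one of the two remaining marks. By (b), the result is $O(N^{-1/2})$ for each $u$.
\end{proof}

\subsection{Sums without Defects}\label{sub:pencil}
Assume the hypotheses of Theorem~\ref{thm:main}. Fix self-adjoint $*$-polynomials $p_i$ with coefficients in $M_D$. Put $h_i=p_i(\rv a_i)$, and suppose that $h=\sum_ih_i$ has norm at most $1$. Define
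\begin{equation}\label{eq:pencil}
X_i=p_i(\rv A_i^N)\pp+\tau(h_i)\otimes J,\qquad X=\sum_i\tilde X_i .
\end{equation}
With the notation of Lemma~\ref{lem:sub}, let $T_i=\omega_i-wX_i$. It models $t_i$ and acts as $\tau(t_i)$ on the constants. Hence $\re T_i\succeq1-|w|-o(1)$, locally uniformly in $|w|<1$, and $T_i^{-1}$ models $t_i^{-1}$. Moreover,
\begin{equation}\label{eq:decomp}
1-wX=\sum_i\tilde T_i-(r-1)K .
\end{equation}

\begin{proposition}\label{prop:nodefect}
If all the $\rv A_i^N$ converge without defects, then $\mathbb P[\|X\|>1+\ee]\to0$ for every $\ee>0$.
\end{proposition}
\begin{proof}
\emph{Step 1: the support of $\mu_N$.} Fix real $w$ with $|w|<1$, and fix $0<\delta<1$. By \eqref{eq:diag}, $T_i^{-1}(x,x)\to K^{-1}$ uniformly in $x$. So for large $N$, \eqref{eq:rankone} gives
\begin{equation}\label{eq:cell}
T_i\succeq(1-\delta)K\otimes e_xe_x^*\qquad\text{for all $i$ and $x$.}
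\end{equation}
Fix such an $N$ and consider $X^{[m]}$. Each color partitions the $mN$ points into $m$ \emph{cells}, the images of the copies of $[N]$. By \eqref{eq:decomp}, the matrix $1-wX^{[m]}+(r-1)K$ is a sum of copies of the $T_i$, one on each cell. The incidence graph of points and cells is a configuration model with degrees $r$ and $N$. Its ball of any fixed radius around a point $o$ is a tree with probability $1-O(1/m)$.

Let $p$ be a real polynomial, let $e\in\CC^D$, and put $v=p(X^{[m]})(e\otimes e_o)$. Suppose that the ball of radius $2\deg p+2$ is a tree, rooted at $o$. Each point $x$ in the support of $v$ is then the parent of at least $r-1$ cells. By \eqref{eq:cell}, each of these cells contributes at least $(1-\delta)v(x)^*Kv(x)$ to the quadratic form. All other cells contribute non-negative amounts. So
\[
\langle v,(1-wX^{[m]})v\rangle\ge-\delta'\|v\|^2,\qquad\text{where }\delta'=\delta(r-1)\|K\|.
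\]
Sum over $o$ and over a basis of vectors $e$, divide by $m$, take expectations, and let $m=2^j\to\infty$. We obtain $\int(1+\delta'-wt)\,p(t)^2\,d\mu_N(t)\ge0$ for every $p$. Hence $wt\le1+\delta'$ on the support of $\mu_N$. Taking $w$ close to $\pm1$ and then $\delta$ small, we conclude that $\mu_N$ is supported in $[-1-\ee/2,1+\ee/2]$ for large $N$.

\emph{Step 2: the moments of $\nu_N$.} Now let $w$ be complex. Put $Z_i=T_i^{-1}K-I$ and $z_i=t_i^{-1}K-I$. Both vanish at $w=0$, the former models the latter, and $\tau(z_i)=0$. By \eqref{eq:decomp},
\begin{equation}\label{eq:factor}
1-wX=K\Big(I-\sum_i(I+\tilde Z_i)^{-1}\tilde Z_i\Big).
\end{equation}
Let $\mathcal B$ be the $r\times r$ block matrix with $\mathcal B_{ij}=\tilde Z_i$ for $i\ne j$ and $\mathcal B_{ii}=0$. Then $I-\mathcal B$ is $\operatorname{diag}(I+\tilde Z_i)$ minus a block column times a block row. This gives the Ihara--Bass identity
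\[
\det(I-\mathcal B)=\det\Big(I-\sum_i(I+\tilde Z_i)^{-1}\tilde Z_i\Big)\prod_i\det(I+Z_i).
\]
Consequently, for small $w$,
\begin{multline}\label{eq:ihara}
\sum_{\ell\ge2}\frac1\ell\sum_{c\in\cC_\ell}\Tr(\tilde Z_{c_1}\cdots\tilde Z_{c_\ell})\\
=-\log\det(1-wX)+N\log\det K-\sum_i\log\det(I+Z_i).
\end{multline}
For $X^{[m]}$, the last two terms are multiplied by $m$, so they cancel in $\nu_N$. Comparing coefficients of $w^q$ for $q\ge1$ gives
\[
\frac{\nu_N(t^q)}q=[w^q]\sum_{\ell=2}^q\frac1\ell\sum_{c\in\cC_\ell}\nu_N[Z_{c_1},\ldots,Z_{c_\ell}].
\]

On the constants, $Z_i$ acts as $\bar Z_i=\tau(t_i)^{-1}K-I\in M_D$. Let $\varphi(w)$ be the left side of \eqref{eq:ihara} with $\bar Z_i$ in place of $\tilde Z_i$. The same identity expresses $\varphi$ through the logarithms of $\det(1-w\tau(h))$, $\det K$ and $\det\tau(t_i)$. None of these vanishes for $|w|<1$, so $\varphi$ extends analytically to the unit disc. Thus
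\begin{equation}\label{eq:coeff}
\frac{\nu_N(t^q)}q=[w^q]\Big(\varphi+\sum_{\ell=2}^q\frac{R_\ell}\ell\Big),\quad R_\ell=\sum_{c\in\cC_\ell}\big(\nu_N[Z_{c_1},\ldots,Z_{c_\ell}]-\Tr(\bar Z_{c_1}\cdots\bar Z_{c_\ell})\big).
\end{equation}

\emph{Step 3: bounding $R_\ell$.} Fix $w$. By \eqref{eq:diag}, deleting the diagonal blocks of $Z_i$ gives a matrix $Z_i^\circ$ with $\|Z_i-Z_i^\circ\|\to0$. By \eqref{eq:multi}, using $Z_i^\circ$ in $\nu_N[\cdots]$ changes it by $o(1)$. Lemma~\ref{lem:words}(i) holds in every dimension $mN$, and its main terms are bounded by claim (a) in its proof. Hence the subtracted limit in the definition of $\nu_N[Z^\circ_{c_1},\ldots,Z^\circ_{c_\ell}]$ is zero, and this quantity is given by Lemma~\ref{lem:words}(i). The term $n=\ell$ is $\Tr(\bar Z_{c_1}\cdots\bar Z_{c_\ell})+o(1)$. Therefore
\begin{equation}\label{eq:R}
R_\ell=\sum_{n\mid\ell,\ n<\ell}\ \sum_{c\in\cC_n}N^{-n}\sum_{x,y\in[N]^n}\Tr\big(W_c(x,y)^{\ell/n}\big)+o(1),
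\end{equation}
where $W_c(x,y)=Z^\circ_{c_1}(x_1,y_1)\cdots Z^\circ_{c_n}(x_n,y_n)$.

Write $z_c=z_{c_1}\cdots z_{c_n}$. For $b\in M_D$, \eqref{eq:diag} shows that $\sum_xZ_i^\circ(x,y)^*bZ_i^\circ(x,y)\to\tau(z_i^*bz_i)$ uniformly in $y$. Summing over $x_1,\ldots,x_n$ in turn, we get, for any alternating $c$,
\begin{equation}\label{eq:l2}
\sum_{x\in[N]^n}\|W_c(x,y)\|_{\HS}^2\longrightarrow\|z_c\xi\|_{\HS}^2\qquad\text{uniformly in }y\in[N]^n.
\end{equation}
Here $z_c\xi$ is viewed as a map from $\CC^D$ to $\CC^D\otimes\cF$.

For small $w$, inverting the analogue of \eqref{eq:factor} for $h$ gives $(1-wh)^{-1}K=1+\sum_cz_c$, summed over all non-empty alternating $c$. By Fact~\ref{fac:fock}(i), the $z_c\xi$ are then the components of $(1-wh)^{-1}K\xi$ in the summands of $\cF$. By analyticity this remains true for all $|w|<1$. Hence
\begin{equation}\label{eq:b}
\sum_c\|z_c\xi\|_{\HS}^2\le b(w):=D\|K(w)\|^2(1-|w|)^{-2}.
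\end{equation}

For $p=\ell/n\ge2$ we have $|\Tr W^p|\le\frac12\|W\|_{\HS}^2+\frac12\|W^{p-1}\|_{\HS}^2$. Also $W_c(x,y)^{p-1}=W_{c'}(x',y')$, where a prime denotes $(p-1)$-fold repetition, and $c'$ is alternating. The repeated sequences $c'$ and $x'$ form a subset of all sequences. So \eqref{eq:l2} and \eqref{eq:b} bound the contribution of each $n$ to \eqref{eq:R} by $b(w)+o(1)$. We conclude that $\limsup_N|R_\ell(w)|\le\ell\,b(w)$.

\emph{Step 4: conclusion.} Fix $\rho<1$. For large $N$, the function $R_\ell$ is analytic on $|w|\le\rho$, and by \eqref{eq:multi} it is bounded there uniformly in $N$. Cauchy's formula, Fatou's lemma and \eqref{eq:coeff} give
\[
\limsup_N|\nu_N(t^q)|\le C_\rho\,q^2\rho^{-q}.
\]
By \eqref{eq:nu}, every subsequence of $\nu_N$ has a further subsequence that converges to a compactly supported distribution. By Fact~\ref{fac:support}, every such limit is supported in $[-1,1]$.

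Let $f\ge0$ be smooth, zero on $[-1-\ee/2,1+\ee/2]$ and one outside $[-1-\ee,1+\ee]$. Then $\nu_N(f)\to0$, and $\mu_N(f)=0$ for large $N$ by Step 1. Hence $\mathbb P[\|X\|>1+\ee]\le\Exp\Tr f(X)\to0$.
\end{proof}

\subsection{Allowing Defects}\label{sub:defects}
We spread each exceptional coordinate over many ordinary ones. This is a perturbation of rank $o(\sqrt N)$, which is the range covered by Lemma~\ref{lem:words}(ii).

\begin{lemma}\label{lem:smooth}
If $\rv A^N$ converges evenly, there are deterministic unitaries $W$ with $W\one=\one$ and $\operatorname{rank}(W-I)=o(\sqrt N)$ such that $W^*\rv A^NW$ converges without defects to the same limit.
\end{lemma}
\begin{proof}
List the $*$-monomials as $q_1,q_2,\ldots$, and put $Y_k=q_k(\rv A^N)\pp-\tau(q_k(\rv a))I$. Then $\|Y_k\|\le C_k$ for all $N$. Fix an odd $L$. Let $S$ be the set of $x$ with $|Y_k(x,x)|>1/L$ for some $k\le L$, so that $|S|=o(\sqrt N)$. Call distinct $x,y$ \emph{close} if $|Y_k(x,y)|$ or $|Y_k(y,x)|$ exceeds $L^{-2}$ for some $k\le L$. Rows and columns have bounded $\ell_2$ norm, so each point is close to $O_L(1)$ others.

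For large $N$ we can therefore greedily extend the points of $S$ to disjoint groups of size $L$, each with exactly one point of $S$ and no close pair. On each group, let $W$ be the matrix
\[
\big(g^{-1}e^{2\pi\ii(a-b)^2/L}\big)_{a,b\in\mathbb Z_L},\qquad\text{where }g=\sum_{a\in\mathbb Z_L}e^{2\pi\ii a^2/L}.
\]
Since $L$ is odd, it is unitary, it fixes $\one$, and its entries have modulus $L^{-1/2}$. Let $W$ be the identity elsewhere. For $k\le L$, every diagonal entry of $W^*Y_kW$ is at most $(C_k+2)/L$ in modulus. Also $\operatorname{rank}(W-I)\le L|S|$. Now let $L\to\infty$ sufficiently slowly with $N$.
\end{proof}

Given a $*$-polynomial $P$ with matrix coefficients, expand it in reduced words. Let $P_i$ be the sum of the constant term and the one-letter words of color $i$. By Fact~\ref{fac:fock}(i), $P_i(\rv a_i)=E_i(P(\rv a))$.

\begin{lemma}\label{lem:lowrank}
Assume the hypotheses of Theorem~\ref{thm:main}. For $i\in[r]$, let $Q_i$ be a deterministic orthogonal projection of color $i$ and rank $o(\sqrt N)$ with $Q_i\one=0$. Then, in probability,
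\[
\big\|\tilde Q_iP(\rv B)\tilde Q_j-\delta_{ij}\,\tilde Q_iP_i(\rv B_i)\tilde Q_i\big\|\to0 .
\]
\end{lemma}
\begin{proof}
Consider one word of the expansion, possibly empty, with its letters restricted to $\one^\perp$. If $i=j$, we discard the words belonging to $P_i$. If the first letter $Z$ has color $i$, then $Q_iZ=Q_iZQ$, where $Q$ projects onto the range of $Z^*Q_i$. So we may remove that letter and replace $Q_i$ by $Q$. We treat a last letter of color $j$ in the same way. It remains to show that $\|\tilde Q\tilde Z_1\cdots\tilde Z_\ell\tilde Q'\|\to0$ when all the colors alternate.

By Lemma~\ref{lem:smooth}, each letter is the sum of a bounded zero-diagonal matrix, a matrix of norm $o(1)$, and a bounded matrix of rank $o(\sqrt N)$ with range in $\one^\perp$. Expand the product and discard the terms of norm $o(1)$. Cut each remaining term at its first low-rank factor after $\tilde Q$, using the projection onto the range of that factor. Lemma~\ref{lem:words}(ii) shows that the initial piece tends to zero in probability.
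\end{proof}

\begin{proposition}\label{prop:pencil}
Proposition~\ref{prop:nodefect} holds for all evenly convergent tuples.
\end{proposition}
\begin{proof}
Let primes denote the matrices built from the tuples given by Lemma~\ref{lem:smooth}. Put $\Delta_i=X_i-X_i'$. There are projections $Q_i$ as in Lemma~\ref{lem:lowrank} with $\Delta_i=Q_i\Delta_iQ_i$. Let $w=\pm(1+\ee)^{-1}$, and for $0\le s\le1$ put
\[
L_s=1-wX'-sw\sum_i\tilde\Delta_i .
\]
With high probability $\|X'\|\le1+\ee/2$. Then $L_0$ is positive definite and its Neumann series converges geometrically. Apply Lemma~\ref{lem:lowrank} to the partial sums, and use $E_i((1-wh)^{-1})=t_i^{-1}$. This gives, in probability,
\[
\big\|\tilde Q_iL_0^{-1}\tilde Q_j-\delta_{ij}\,\tilde Q_i(\tilde T_i')^{-1}\tilde Q_i\big\|\to0 .
\]

By Sylvester's determinant identity, $L_s$ is invertible if and only if the block matrix $(\delta_{ij}-sw\tilde\Delta_iL_0^{-1}\tilde Q_j)_{i,j}$ is invertible on $\bigoplus_i\operatorname{ran}\tilde Q_i$. Up to an error $o(1)$, uniform in $s$, this matrix is block diagonal. Its $i$-th block is conjugate to the restriction of
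\[
I-sw\Delta_i(T_i')^{-1}=\big((1-s)T_i'+sT_i\big)(T_i')^{-1}
\]
to the invariant subspace $\operatorname{ran}Q_i$. Since $T_i,T_i'\succeq1-|w|-o(1)$, these blocks have uniformly bounded inverses. So with high probability $L_s$ is invertible for every $s\in[0,1]$. By continuity, $L_1=1-wX$ is positive definite. Using both signs of $w$ gives $\|X\|<1+\ee$.
\end{proof}

\subsection{Proof of Strong Convergence}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} Proposition~\ref{prop:pencil}, scaling and self-adjoint dilation show that
\begin{equation}\label{eq:linear}
\Big\|\sum_ip_i(\rv B_i)\pp\Big\|\le\Big\|\sum_ip_i(\rv a_i)\Big\|+o(1)
\end{equation}
in probability, for all $*$-polynomials $p_i$ with matrix coefficients. Every subsequence has a further subsequence along which, almost surely, \eqref{eq:linear} holds for all $p_i$ with coefficients over $\mathbb Q(\ii)$. Fix such a subsequence and such an outcome.

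We now use Pisier's linearization argument \cite{Pis}. By (E1), the maps $\rv a_i\mapsto(\rv B_i\pp)$ define $*$-homomorphisms $\cA_i\to\mathfrak M$. By \eqref{eq:linear} and density, they combine into a unital complete contraction on the operator system $\cA_1+\cdots+\cA_r$. Represent $\mathfrak M$ faithfully on a Hilbert space. By Arveson's extension theorem \cite{Pau}, this map extends to a unital completely positive map on $C^*(1,\rv a)$. Its multiplicative domain contains every $\cA_i$, so it is a $*$-homomorphism. Hence $\limsup\|P(\rv B)\pp\|\le\|P(\rv a)\|$ along the subsequence. This proves the upper bound in probability.

\emph{Lower bound.} Let $S$ be any $*$-polynomial. Choose $Q_i$ of rank at most $2$, with $Q_i\one=0$, such that compression by $Q_i$ preserves the norm of $S_i(\rv A_i^N)\pp$. Lemma~\ref{lem:lowrank} and (E1) give, in probability,
\begin{equation}\label{eq:lower}
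\|E_i(S(\rv a))\|\le\|S(\rv B)\pp\|+o(1).
\end{equation}
Let $0<t<\|P(\rv a)\|$. By Fact~\ref{fac:fock}(ii), there are a color $i$, a unit vector $v\in\cH_i$ and a $*$-polynomial $R$ such that the spectral measure of $P(\rv a)^*P(\rv a)$ at $R(\rv a)v$ gives mass $c>0$ to $[t^2,\infty)$. Apply \eqref{eq:lower} to $S=R^*(P^*P)^nR$. We obtain
\[
c\,t^{2n}\le C_R\,\|P(\rv B)\pp\|^{2n}+o(1),
\]
where $C_R$ does not depend on $n$ or $N$. Taking $t$ close to $\|P(\rv a)\|$ and then $n$ large completes the proof.
\end{proof}

\end{document}
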